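\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Bad Reduction of Postcritically Finite Maps in Moduli Space}
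\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postcritically finite maps are Zariski dense in the moduli space $M_d$ of rational maps of degree $d\ge 2$, where they play the role of CM points. We show that they are far from being integral. For every $n$, those with at most $n$ primes of persistent bad reduction lie in a proper subvariety. For $d=2$, all but finitely many of them lie on three explicit lines. For $d\ge 3$, we also prove that the postcritically finite points which are $S$-integral relative to a given divisor of the GIT compactification are never Zariski dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $M_d$ of rational maps of degree $d\ge2$ is an affine variety of dimension $2d-2$ defined over $\Z$, and geometric invariant theory (GIT) embeds it in a projective scheme $\Mb_d$ \cite{Si98}. A map is \emph{postcritically finite} (PCF) if all its critical points have finite orbits. The PCF points of $M_d(\Qb)$ are Zariski dense \cite{DM18} and, apart from the flexible Latt\`es maps, have bounded height \cite{BIJL}. They are commonly viewed as the dynamical counterpart of CM points \cite{Si12}.

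Elliptic curves with complex multiplication have potential good reduction everywhere. To ask the same of PCF maps, call $p$ a \emph{bad prime} of $[f]\in M_d(\Qb)$ if, for some embedding $\Qb\subset\C_p$, no conjugate of $f$ over $\C_p$ has good reduction. A PCF polynomial has no bad prime $p>d$ (see \cite{BIJL,Ep12}), and quadratic maps with good reduction outside a given finite set of places are Zariski dense \cite{PS}. On the other hand, individual PCF maps with bad primes are easy to find, for instance in the census \cite{LMY}. As another example, the critical points of
$$f(z)=\frac{2+2i-z^2}{z^2+2i}$$
lie on the orbit $0\mapsto 1-i\mapsto\infty\mapsto-1\mapsto1\mapsto 1$, and the multiplier $f'(1)=-4/(1+2i)$ shows that $5$ is a bad prime. To our knowledge it was not known, in any degree, whether the PCF points without bad primes are Zariski dense. Our main result answers this question.

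\medskip
Let $\xi_0=1$ and $\xi_{k+1}=\xi_k+1/\xi_k$. The numerators $1,2,5,29,941,\dots$ of these fractions are pairwise coprime. Hence the set $\cP$ of odd primes dividing one of them is infinite.

\begin{introtheorem}\label{main}
Let $d\ge2$ and $p\in\cP$, and fix an embedding $\Qb\subset\C_p$. There exist $c>0$ and a proper Zariski closed subset $Z\subset M_d$ such that, for every PCF point of $M_d(\Qb)\setminus Z$, a proportion at least $c$ of its Galois conjugates have a $p$-adically repelling fixed point.

In particular, for every $n\ge 0$, the PCF points with at most $n$ bad primes are not Zariski dense in $M_d$.
\end{introtheorem}

Thus PCF maps behave less like CM elliptic curves than like CM curves of genus two, which usually have a place of bad stable reduction by work of Habegger and Pazuki \cite{HP}.

In degree two we determine the exceptional curves. Recall that the first two elementary symmetric functions $\sigma_1,\sigma_2$ of the fixed point multipliers identify $M_2$ with $\mathbb A^2$ and $\Mb_2$ with $\P^2$ \cite{Mi93,Si98}.

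\begin{introtheorem}\label{quadratic}
For every $n\ge0$, only finitely many PCF points of $M_2(\Qb)$ with at most $n$ bad primes lie outside the three lines
$$\sigma_1=2,\qquad \sigma_1=-2,\qquad \sigma_1=-6 .$$
Each of these lines contains infinitely many PCF points, and none of those has a bad prime.
\end{introtheorem}

The three lines consist, respectively, of the polynomials, of the maps whose two critical values have the same image, and of the maps which send one critical point to the other.

Our last result concerns integrality relative to a divisor. Benedetto and Ih \cite{BI} conjectured that only finitely many PCF parameters of $z^d+c$ are $S$-integral relative to a given parameter which is not PCF. They proved this under a hypothesis at the archimedean places, and proposed extensions to moduli spaces of higher dimension. We obtain an unconditional statement of this kind for the whole moduli space. Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $D$ a nonzero effective divisor on $\Mb_d$ defined over $K$. A point is \emph{$S$-integral relative to $D$} if its Zariski closure in $\Mb_d\times\operatorname{Spec}\cO_{K,S}$ is disjoint from that of $D$.

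\begin{introtheorem}\label{integral}
Suppose that $d\ge3$, or that $d=2$ and $D$ contains a point of the line at infinity other than $[0:0:1]$, in the coordinates $[1:\sigma_1:\sigma_2]$. Then the PCF points which are $S$-integral relative to $D$ are not Zariski dense.
\end{introtheorem}

Some exception is needed for $d=2$, see Remark~\ref{exception}. We stress that integrality is measured here on the compactification. Theorem~\ref{integral} does not imply the conjecture for $z^d+c$, nor the analogous statement with closures taken in the affine scheme $M_d$. Also, our proofs are not effective, and we do not know whether Theorem~\ref{main} holds for every odd prime.

\medskip
The proofs rest on the following observation. When a quadratic map degenerates, a rescaled iterate may converge to a map $u+T+1/u$ with a parabolic fixed point \cite{Ep00,DM07,Ki14}. In characteristic zero this limit has an infinite critical orbit. Modulo a suitable prime, that orbit falls onto the pole, where the $p$-adic dynamics is expanding. From this we construct a quadratic map all of whose critical orbits land on a $p$-adically repelling fixed point. We then raise its degree by adding close pairs of zeros and poles. This device is used by Kiwi and Nie \cite{KN} to prescribe the holes of a reduction, and it serves the same purpose in our proof of Theorem~\ref{integral}.

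A single map of this kind controls almost all PCF maps. A counting argument places it in the support of the $p$-adic limit measure in the equidistribution theorem of Yuan and Zhang \cite{YZ}. This is a $p$-adic version of the fact that Misiurewicz parameters lie in the support of the complex bifurcation measure \cite{DF,BE}; non-Archimedean activity measures in one parameter are studied in \cite{Ir}. The theorem of Ji and Xie \cite{JX} on curves with infinitely many PCF points is used only for the three lines of Theorem~\ref{quadratic}.

\medskip
The sections are arranged as follows. Section~\ref{prelim} collects the results that we quote and two lemmas on $p$-adic power series. Section~\ref{counting} contains the counting argument. In Section~\ref{boundary} we construct the quadratic maps. In Section~\ref{higher} we pass to arbitrary degree and prove Theorems~\ref{main} and~\ref{integral}. Section~\ref{curves} treats curves in $M_2$ and proves Theorem~\ref{quadratic}.

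\section{Preliminaries}\label{prelim}

Sections~\ref{holes}--\ref{quoted} recall known facts. In Sections~\ref{zeros} and~\ref{branches} we prove the two local lemmas on which our perturbation arguments rely.

Whenever a prime $p$ is under discussion, an embedding $\Qb\subset\C_p$ is fixed and $\D=\{z\in\C_p:|z|<1\}$. We write $E\subset\C_p$ for a finite extension of $\Q_p$, large enough to contain the constants at hand, $\cO$ for its ring of integers and $\varpi$ for a uniformizer.

\subsection{Holes and reductions}\label{holes}
A point $f=[P:Q]\in\P^{2d+1}$ is a pair of forms of degree $d$ in $X,Y$. Following DeMarco \cite{DM05}, write $f=H\hat f$ with $H=\gcd(P,Q)$. The map $\hat f$ is the \emph{induced map}, the zeros of $H$ are the \emph{holes}, and their multiplicities are the \emph{depths}. If $\hat f$ is nonconstant then, over any field, composing the forms gives
\begin{equation}\label{iterate}
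f^\ell=H_\ell\,\hat f^\ell\quad\text{with } H_\ell\ne0 \text{ divisible by } H^{d^{\ell-1}}.
\end{equation}
Over $\Qb$, the point $f$ is semistable if and only if all depths are at most $(d+1)/2$ and no hole of depth at least $d/2$ is fixed by $\hat f$ \cite[\S3]{DM07}.

The \emph{reduction} of $f\in\P^{2d+1}(\C_p)$ is its image in $\P^{2d+1}(\overline{\mathbb F}_p)$. It is a locally constant function of $f$. A map with good reduction has integral multipliers. Hence a map with a repelling fixed point has no conjugate with good reduction.

\subsection{Quadratic maps}
The fixed point multipliers of a quadratic map are the roots of $x^3-\sigma_1x^2+\sigma_2x-\sigma_3$, where $\sigma_3=\sigma_1-2$. Over $\C_p$, the map has potential good reduction if and only if $\sigma_1$ and $\sigma_2$ are integral \cite{Si98,Yap}. A map with a fixed point of multiplier $\mu\neq0$ is conjugate to
\begin{equation}\label{normal}
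g_{\mu,A}(z)=\frac1\mu\Bigl(z+A+\frac1z\Bigr),
\end{equation}
with that fixed point at $\infty$. The critical points are $\pm1$, the critical values are $v_\pm=(A\pm2)/\mu$, and
\begin{equation}\label{sigma}
\sigma_3=\frac{(2-\mu)^2-A^2}{\mu}=4(v_+-1)+\mu(1-v_+^2).
\end{equation}
In particular, $\sigma_3=-4$ means $v_+v_-=1$, and $\sigma_3=-8$ means $v_+=-1$ or $v_-=1$.

The following is an elementary case of the phenomenon studied in \cite{BIJL}.

\begin{lemma}\label{attract}
A quadratic map over $\C_p$ with a fixed point multiplier $0<|\mu|<|4|$ is not PCF.
\end{lemma}
\begin{proof}
We have $\max|v_\pm|\ge\max(|4|,|2A|)/|\mu|>\max(1,|A|)$. On the region $|z|>\max(1,|A|)$, the map $g_{\mu,A}$ multiplies absolute values by $1/|\mu|$.
\end{proof}

\subsection{Rigidity and equidistribution}\label{quoted}
We use Thurston's rigidity theorem in the following form. It applies over $\C_p$, which is isomorphic to $\C$ as a field.

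\begin{theorem}[\cite{DH}, see also \cite{BBLPP}]\label{thurston}
Apart from flexible Latt\`es maps, there are only finitely many conjugacy classes of maps of degree $d$ whose postcritical set has a given finite cardinality.
\end{theorem}

The multipliers of a flexible Latt\`es map are integers \cite{Mi06}, so it has no $p$-adically repelling fixed point.

\begin{theorem}[Ji--Xie {\cite[Theorem 1.2]{JX}}]\label{dao}
A non-isotrivial family of rational maps over a complex algebraic curve has infinitely many PCF parameters if and only if, for any two critical points $c,c'$ of the generic map $f$, the orbit of $(c,c')$ under $f\times f$ is not Zariski dense in $\P^1\times\P^1$.
\end{theorem}

Now let $\Lambda\subset\mathbb A^r$ be a closed, geometrically irreducible variety of dimension $m$ over a number field $K$. Let $x\mapsto f_x\in\Rat_d$ and $a_1,\dots,a_m:\Lambda\to\P^1$ be morphisms whose homogeneous coordinates are polynomials over $K$. Let $h$ be the Weil height on $\mathbb A^r$, and put
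$$\Phi_n(x)=\bigl(f_x^n(a_1(x)),\dots,f_x^n(a_m(x))\bigr),\qquad \hat h(x)=\sum_{i=1}^m\hat h_{f_x}(a_i(x)),$$
where $\hat h_f$ is the canonical height. A sequence in $\Lambda(\Qb)$ is \emph{generic} if each proper closed subset contains only finitely many of its terms.

\begin{theorem}[Yuan--Zhang {\cite[\S6.2]{YZ}}]\label{yz}
Suppose that $\liminf d^{-nm}\deg\Phi_n>0$.
\begin{enumerate}
\item There are $\delta>0$ and a dense open set $\Lambda_0\subset \Lambda$ such that $\hat h\ge\delta h-1$ on $\Lambda_0(\Qb)$.
\item For every place $v$ of $K$ there is a measure $\nu_v$ on the analytic space $\Lambda_v^{\mathrm{an}}$ with the following property. If $(x_n)$ is generic, $\hat h(x_n)\to0$, and $\chi$ is continuous with compact support, then the average of $\chi$ over the $\Gal(\Qb/K)$-orbit of $x_n$ tends to $\int\chi\,d\nu_v$.
\end{enumerate}
\end{theorem}

These are the height inequality and the equidistribution theorem \cite[Theorem 6.2.3]{YZ}, applied to the graph of $(a_1,\dots,a_m)$ in $\Lambda\times(\P^1)^m$; see also \cite{Ga}. The hypothesis there is that the invariant adelic line bundle has positive degree on the graph. That bundle is the limit of the nef bundles $d^{-n}\Phi_n^*\cO(1,\dots,1)$, so its degree is $m!\lim d^{-nm}\deg\Phi_n$.

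\subsection{Perturbation of isolated zeros}\label{zeros}
The next lemma is a form of conservation of number. Recall that the maximal ideals of $\cO[[x_1,\dots,x_n]][1/p]$ correspond to Galois orbits of points of $\D^n$ algebraic over $E$, and that the local rings are regular of dimension $n$.

\begin{lemma}\label{persist}
Let $\Psi_1,\dots,\Psi_m$ be convergent power series over $E$ in $s=(s_1,\dots,s_m)$ with an isolated common zero at the origin. For every large integer $\alpha$ there is an integer $\alpha'$ with the following property.

Let $\cO'$ be the ring of integers of a finite extension of $E$, let $z=(z_1,\dots,z_r)$ with $r\ge0$, and let $\eta_i\in\varpi^{\alpha'}\cO'[[w,z]]$. Let $G_j\in\cO'[[w,z_j]]$ be congruent to a unit times $z_j^{N_j}$, with $N_j\ge1$, modulo the maximal ideal of $\cO'$. Then
$$\cO'[[w,z]][1/p]\big/\bigl(\Psi_i(\varpi^\alpha w)-\eta_i,\ G_j\bigr)_{i,j}$$
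has finite dimension at least $N_1\cdots N_r$ over $\cO'[1/p]$.
\end{lemma}

\begin{proof}
For large $\alpha$, the series $\Psi_i(\varpi^\alpha w)$ lie in the Tate algebra $E\langle w\rangle$ and vanish together only at the origin. By the Nullstellensatz, $w_k^M=\sum_ib_{ki}\Psi_i(\varpi^\alpha w)$ for some $M$ and $b_{ki}\in E\langle w\rangle$. Choose $\alpha'$ so that all $\varpi^{\alpha'-1}b_{ki}$ lie in $\cO[[w]]$. With a new variable $\tau$, put
$$\mathcal A=\cO'[[\tau,w,z]][1/p],\qquad \mathcal B=\mathcal A\big/\bigl(\Psi_i(\varpi^\alpha w)-\tau\varpi^{-1}\eta_i,\ G_j\bigr).$$
The ideal contains elements $w_k^M-\tau e_k$ with $e_k\in\cO'[[w,z]]$. The quotient of $\cO'[[\tau,w,z]]$ by these elements and the $G_j$ has finite length modulo $\tau$ and the maximal ideal of $\cO'$. It is therefore finite over $\cO'[[\tau]]$. Thus $\mathcal B$ is finite over the principal ideal domain $\cO'[[\tau]][1/p]$.

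At a maximal ideal of $\mathcal B$, the ring $\mathcal A$ is regular of dimension $m+r+1$. The $m+r$ equations and a local uniformizer of $\cO'[[\tau]][1/p]$ form a system of parameters, hence a regular sequence. So $\mathcal B$ is torsion free, and therefore free. Its fiber at $\tau=0$ surjects onto $\cO'[[z]][1/p]/(G_j(0,z_j))_j$, which has dimension $N_1\cdots N_r$ by Weierstrass preparation. Its fiber at $\tau=\varpi$ is the algebra in the statement.
\end{proof}

\subsection{Admissible fixed points}\label{branches}
\begin{definition}
A fixed point $\beta\in\D$ of $f\in\C_p(z)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The reduction of $f$ has a nonconstant induced map and a hole at $0$.
\item[(A2)] For some $\kappa\in\D\setminus\{0\}$, the map $f$ has no pole in $\Delta=\beta+\kappa\D$, and $f(\beta+\kappa u)$ is a power series in $u$ with integral coefficients and unit linear coefficient.
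\end{itemize}
\end{definition}

By (A2), $f$ maps $\Delta$ bijectively onto $\D$, and $\beta$ is repelling. We denote the inverse branch $\D\to\Delta$ by $\theta$.

\begin{lemma}\label{inverse}
Let $f_s=P_s/Q_s$, where the coefficients of the polynomials $P_s,Q_s$ are convergent power series in $s$ over $E$. Suppose that $f_0$ satisfies \textup{(A2)} at $\beta_0$ and that $Q_0$ has no zero in $\Delta$. Put $s=\varpi^\alpha w$ with $\alpha$ large. Then, for $w$ in the open unit polydisk, $f_s$ satisfies \textup{(A2)} with the same $\kappa$ and $\Delta$. Its fixed point $\beta$ and inverse branch $\theta$ are given by series in $\cO[[w]]$ and $\cO[[w,z]]$, and
$$\theta^j(z)-\beta\in\kappa^j\cO[[w,z]]\qquad(j\ge0).$$
\end{lemma}

\begin{proof}
Scale the pair so that $Q_0(\beta_0+\kappa u)$ lies in $\cO[u]$ and has unit constant term. Then $P_0(\beta_0+\kappa u)\in\cO[u]$ as well. For large $\alpha$, the series $f_s(\beta_0+\kappa u)$ lies in $\cO[[w,u]]$ and is congruent to $f_0(\beta_0+\kappa u)$ modulo $\varpi$. By Hensel's lemma, $f_s(\beta_0+\kappa U)=z$ has a solution $U$ in the maximal ideal of $\cO[[w,z]]$. The series $\theta=\beta_0+\kappa U$ satisfies $\theta(z)-\theta(z')\in\kappa(z-z')\cO[[w,z,z']]$. Its iterates therefore converge to a fixed point $\beta$ at the stated rate.
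\end{proof}

\section{Galois conjugates of preperiodic parameters}\label{counting}

In this section we show that one parameter whose marked points land on an admissible fixed point attracts Galois conjugates of almost all preperiodic parameters.

\begin{proposition}\label{criterion}
Let $\Lambda$ be a smooth irreducible variety of dimension $m\ge1$ over $\Qb$, with morphisms $x\mapsto f_x\in\Rat_d$ and $a_1,\dots,a_m:\Lambda\to\P^1$. Let $x_0\in\Lambda(\C_p)$ be such that $f_{x_0}$ has an admissible fixed point, with analytic continuation $\beta(x)$. Suppose that, for some $N$, the point $x_0$ is an isolated solution of
\begin{equation}\label{landing}
f_x^N(a_i(x))=\beta(x),\qquad i=1,\dots,m.
\end{equation}
Let $U\subset\Lambda(\C_p)$ be a neighborhood of $x_0$, and let $K$ be a sufficiently large number field. Then there are $c>0$ and a proper closed subset $Z\subset\Lambda$ with the following property. If $x\in\Lambda(\Qb)\setminus Z$ and all $a_i(x)$ are preperiodic under $f_x$, then a proportion at least $c$ of the $\Gal(\Qb/K)$-orbit of $x$ lies in $U$.
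\end{proposition}

Near $x_0$, the system \eqref{landing} is equivalent to the algebraic system $f_x^{N+1}(a_i)=f_x^N(a_i)$. Hence $x_0\in\Lambda(\Qb)$. After shrinking $\Lambda$, we may assume that we are in the setting of Theorem~\ref{yz} and that $x_0\in\Lambda(K)$.

The proof comes after two lemmas. The first counts points in the fibers of $\Phi_n$ near $x_0$, and the second extracts from these fibers a sequence of small points.

\begin{lemma}\label{count}
For each neighborhood $U$ of $x_0$ there is $c_1>0$ such that, for all large $n$, the following holds. If $y$ is an $m$-tuple of roots of unity which is not a critical value of $\Phi_n$, then $\Phi_n^{-1}(y)$ has at least $c_1d^{nm}$ points in $U$.
\end{lemma}

\begin{proof}
Take local coordinates $s$ centered at $x_0$, and put $\Psi_i(s)=f_s^N(a_i(s))-\beta(s)$. Choose $\alpha$ so large that Lemmas~\ref{persist} and~\ref{inverse} apply and the polydisk $s=\varpi^\alpha w$, $w\in\D^m$, lies in $U$. We may also assume that $f_s$ has a homogeneous lift with coefficients in $\cO[[w]]$ which is congruent modulo $\varpi$ to a normalized lift of $f_{x_0}$. Fix $j$ with $\kappa^j\in\varpi^{\alpha'}\cO$.

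Write $n=N+j+\ell$ with $\ell\ge1$, and let $(P_\ell,Q_\ell)$ be the $\ell$-th iterate of the lift. Consider the following equations in $(w,z)\in\D^{2m}$:
\begin{equation}\label{system}
\Psi_i(\varpi^\alpha w)=\theta^j(z_i)-\beta,\qquad G_i:=P_\ell(z_i,1)-y_iQ_\ell(z_i,1)=0 .
\end{equation}
By (A1) and \eqref{iterate}, the reduction of $G_i$ is a nonzero polynomial in $z_i$ alone, and it vanishes at $0$ to order at least $d^{\ell-1}$. By Lemma~\ref{persist}, the system \eqref{system} has at least $d^{m(\ell-1)}$ solutions counted with multiplicity.

Near a solution, the first $m$ equations are equivalent to $z_i=f_s^{N+j}(a_i(s))$, and $G_i$ is a unit times $f_s^\ell(z_i)-y_i$. So $z$ is determined by $w$, and the system is locally isomorphic to the fiber $\Phi_n^{-1}(y)$, which is reduced. This gives the lemma with $c_1=d^{-m(N+j+1)}$.
\end{proof}

Tuples of roots of unity are Zariski dense. Hence $\Phi_n$ is dominant of degree at least $c_1d^{nm}$ for large $n$, and Theorem~\ref{yz} applies.

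\begin{lemma}\label{small}
For each neighborhood $U$ of $x_0$ there are $c_2>0$ and a generic sequence $(x_n)$ with $\hat h(x_n)\to0$ such that a proportion at least $c_2$ of the Galois orbit of each $x_n$ lies in $U$.
\end{lemma}

\begin{proof}
Enumerate the proper closed subsets of $\Lambda$ defined over $K$. For large $n$, let $Z_n$ be the union of the first $n$ of them, of $\Lambda\setminus\Lambda_0$, and of the critical locus of $\Phi_n$. Choose a tuple $y$ of roots of unity outside the Zariski closure of $\Phi_n(Z_n)$. Its conjugates over $K$ have the same property.

The fiber over each conjugate of $y$ is finite and is cut out by $m$ polynomials of degree $O(d^n)$. By B\'ezout's inequality it has at most $C_1d^{nm}$ points. By Lemma~\ref{count}, at least $c_1d^{nm}$ of them lie in $U$. The union of these fibers is Galois stable. So it contains a point $x_n$ whose orbit has a proportion at least $c_2=c_1/C_1$ in $U$. The sequence $(x_n)$ is generic because $x_n\notin Z_n$.

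The elementary bound $h(f_x(z))\le d\,h(z)+C(1+h(x))$ gives $\hat h_{f_x}(z)\le h(z)+C(1+h(x))$. Since roots of unity have height zero,
$$\delta h(x_n)-1\le\hat h(x_n)\le mCd^{-n}(1+h(x_n)).$$
Thus $h(x_n)$ is bounded and $\hat h(x_n)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $v$ be the place of $K$ given by the embedding in $\C_p$, and let $\|\cdot\|$ be the maximum norm on $\mathbb A^r$. Choose $\rho>0$ such that $U$ contains $\{\|x-x_0\|<2\rho\}$. Let $\chi:\Lambda_v^{\mathrm{an}}\to[0,1]$ be a continuous function of $\|x-x_0\|$ which equals $1$ on $[0,\rho]$ and $0$ on $[2\rho,\infty)$. It has compact support. Apply Lemma~\ref{small} to the neighborhood $\{\|x-x_0\|\le\rho\}$. Then Theorem~\ref{yz} gives $\int\chi\,d\nu_v\ge c_2$.

Consider the points with $\hat h(x)=0$ whose orbit has a proportion less than $c_2/2$ in $U$. If they were Zariski dense, they would contain a generic sequence, and Theorem~\ref{yz} would give $\int\chi\,d\nu_v\le c_2/2$. So we may take their closure for $Z$.
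\end{proof}

\section{Quadratic maps near the boundary}\label{boundary}

We now work with the maps
\begin{equation}\label{family}
f(z)=f_{\lambda,\ep}(z)=1+\lambda\Bigl(z+\frac{\ep^2}{z}\Bigr),
\end{equation}
whose critical points are $\pm\ep$. The substitution $z=\ep u$ turns $f$ into $g_{\mu,A}$ with $\mu=1/\lambda$ and $A=\mu/\ep$. If $|\lambda|=1$ and $0<|\ep|<1$, the reduction of $f$ is
\begin{equation}\label{red}
X\cdot[\bar\lambda X+Y:Y].
\end{equation}
Our goal is the following.

\begin{proposition}\label{seed}
Let $p\in\cP$ and $\zeta\in\overline{\mathbb F}_p^\times$. There exist $\lambda,\ep$ algebraic over $\Q_p$, with $|\lambda|=1$, $\bar\lambda=\zeta$ and $0<|\ep|<1$, such that both critical orbits of $f_{\lambda,\ep}$ land on an admissible fixed point, for which $\kappa=\ep^2$ and $|\beta|=|\ep|^2$.
\end{proposition}

The two lemmas that precede its proof will be used again in Section~\ref{curves}.

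\subsection{Returns to the hole}
Let $R$ be a power series ring over $\cO$, with maximal ideal $\fM$, and let $\lambda\in R^\times$ and $0\ne\ep\in\fM$. Put $[j]=1+\lambda+\dots+\lambda^{j-1}$. Let $q\ge2$ be the period of $0$ under $z\mapsto\bar\lambda z+1$ in the finite field $R/\fM$. Thus $[j]$ is a unit for $1\le j<q$, and $[q]\in\fM$.

\begin{lemma}\label{return}
If $z$ and $\ep^2/z$ lie in $\fM$, then
$$f^q(z)\equiv[q]+\lambda^q\Bigl(z+\frac{\ep^2}{z}\Bigr)\pmod{\ep^2R}.$$
\end{lemma}
\begin{proof}
The corresponding formula for $f^j(z)$ holds for $j=1$. If it holds for some $j<q$, then $f^j(z)$ is a unit, and so $f^{j+1}(z)\equiv1+\lambda f^j(z)$ modulo $\ep^2$.
\end{proof}

The equation $f(\ep^2W)=z$ reads $\lambda\ep^2W^2+(1-z)W+\lambda=0$. By Hensel's lemma it has a solution $W\in R[[z]]^\times$. Put $\theta(z)=\ep^2W(z)$. Subtracting the equations for $z$ and $z'$ gives
\begin{equation}\label{theta}
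\theta(z)-\theta(z')=\ep^2(z-z')\cdot(\text{unit}).
\end{equation}
Hence $\theta$ has a fixed point $\beta\in\ep^2R^\times$. The other preimage of $\beta$ under $f$ is the unit $\beta^*=\ep^2/\beta$. By \eqref{red} and \eqref{theta}, at every point of the open unit polydisk where $\ep\ne0$, the fixed point $\beta$ is admissible with $\kappa=\ep^2$.

\subsection{Landing on the fixed point}
The next lemma turns a congruence modulo $p$, which is not an equality, into a parameter at which an orbit lands on $\beta$.

\begin{lemma}\label{land}
Let $R=\cO[[t]]$ and $\ep\in\fM\setminus\varpi R$, and let $\tau\in R$ divide $\ep$. Suppose that $G_0\in\fM$ does not vanish at any zero of $\ep$ in $\D$. Then the equation $f^3(\tau G_0)=\beta$ has an isolated solution $t_0\in\D$ with $\ep(t_0)\neq0$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, an element of $\fM\setminus\varpi R$ has finitely many zeros in $\D$, and at least one. Let $G=G_0-\beta/\tau$. Then $G\in\fM$ and $G\equiv G_0$ modulo $\ep$. If $G\notin\varpi R$, take a zero $t_0$ of $G$. It is not a zero of $\ep$, and it is an isolated solution because $\beta$ is not critical.

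Now suppose that $G\in\varpi R$. We aim at a preimage of $\beta^*$ instead. These preimages are the roots of
$$\Pi(z)=z^2-\frac{\beta^*-1}{\lambda}z+\ep^2 .$$
The ring $R'=R[[z]]/(\Pi)$ is local, and free of rank $1$ or $2$ over $R$. Let $\gamma$ be the class of $z$, and put $G'=G_0-\theta(\gamma)/\tau$. This is a nonunit, congruent to $G_0$ modulo $\ep$. By \eqref{theta},
$$G'\equiv\frac{\beta-\theta(\gamma)}{\tau}=\frac{\ep^2}{\tau}(\beta-\gamma)\cdot(\text{unit})\pmod{\varpi R'}.$$
Moreover, $\beta-\gamma$ divides $\Pi(\beta)=\beta(\beta-\beta^*)/\lambda$, which is $\ep^2$ times a unit. Hence $G'$ divides $\ep^4$ in $R'/\varpi R'$. Its norm $G''\in\fM$ then divides a power of $\ep$ in the domain $R/\varpi R$, so $G''\notin\varpi R$.

Let $t_0$ be a zero of $G''$. It is not a zero of $\ep$, since at such a point $G''$ equals a power of $G_0$. At $t_0$ we have $\tau G_0=\theta(\gamma)$ for a root $\gamma\in\D$ of $\Pi$, so the orbit is $\tau G_0\mapsto\gamma\mapsto\beta^*\mapsto\beta$. Any nearby solution has an orbit of the same form, and is thus one of the finitely many zeros of $G''$.
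\end{proof}

\begin{proof}[Proof of Proposition~\ref{seed}]
Let $\lambda=\lambda_0+t$, where $\lambda_0\in\cO^\times$ lifts $\zeta$, and first treat $\ep$ as a second variable. By Lemma~\ref{return},
$$f^q(\ep)-\beta\equiv[q]+2\lambda^q\ep\pmod{\ep^2\cO[[t,\ep]]}.$$
Since $p$ is odd, Hensel's lemma gives a solution $\ep=\ep(t)$ of $f^q(\ep)=\beta$ in the maximal ideal of $R=\cO[[t]]$. It is $[q]$ times a unit, so $\ep\notin\varpi R$. As $\lambda^q-1=(\lambda-1)[q]$, we have $\lambda^q\equiv1$ and $[q]/\ep\equiv-2$ modulo $\ep$. Lemma~\ref{return} now gives
$$\frac{f^q(\ep u)}{\ep}\equiv u-2+\frac1u\pmod{\ep R},\qquad u\in R^\times .$$
The map on the right sends $-\xi^2$ to $-(\xi+1/\xi)^2$.

Let $k$ be the first index such that $p$ divides the numerator of $\xi_k$. Then $\xi_0,\dots,\xi_{k-1}$ are $p$-adic units, and hence
$$G_0:=\frac{f^{qk}(-\ep)}{\ep}\equiv-\xi_k^2\pmod{\ep R}.$$
So $G_0\in\fM$, and its value at every zero of $\ep$ is $-\xi_k^2\ne0$. Lemma~\ref{land} with $\tau=\ep$ gives a parameter $t_0$ at which $-\ep$ also lands on $\beta$.
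\end{proof}

\section{Arbitrary degree}\label{higher}

Let $\cF_d$ be the variety of maps
$$F(z)=1+\lambda z+\sum_{j=0}^{d-2}\frac{r_j}{z-h_j},$$
where $h_0=0$, the $h_j$ are distinct, and $\lambda$ and the $r_j$ are nonzero. It has dimension $2d-2$ and contains the maps \eqref{family} when $d=2$. The morphism $\cF_d\to M_d$ has finite fibers. Indeed, the choice of a fixed point and of a preimage of it determines the coordinate up to a dilation, and the constant term $1$ determines the dilation. By Theorem~\ref{thurston} we obtain:

\begin{lemma}\label{finite}
Given $d$ and $N$, only finitely many $F\in\cF_d(\C_p)$ have a repelling fixed point to which $F^N$ sends all critical points.
\end{lemma}

Call $F\in\cF_d(\C_p)$ an \emph{admissible Misiurewicz map} if its critical points are simple and all land on one admissible fixed point.

\begin{proposition}\label{near}
Let $V\subset\Rat_d(\C_p)$ be a neighborhood of an admissible Misiurewicz map, and let $K$ be a number field. There are $c>0$ and a proper closed subset $Z\subset M_d$ such that, for every PCF point of $M_d(\Qb)\setminus Z$, a proportion at least $c$ of its $\Gal(\Qb/K)$-conjugates have a representative in $V$.
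\end{proposition}

\begin{proof}
Consider the maps in $\cF_d$ with simple critical points, together with an ordering $a_1,\dots,a_{2d-2}$ of these points. They form a smooth variety of dimension $2d-2$. Let $\Lambda$ be a component containing a point $x_0$ over the given map. By Lemma~\ref{finite}, $x_0$ is an isolated solution of \eqref{landing} for large $N$. So Proposition~\ref{criterion} applies over some finite extension $K'$ of $K$. The morphism $\Lambda\to M_d$ has finite fibers and is therefore dominant. Hence, outside a proper closed subset of $M_d$, every point lifts to a point of $\Lambda$ which is not exceptional in Proposition~\ref{criterion}. Passing from $K'$ to $K$ divides the proportion by at most $[K':K]$.
\end{proof}

\subsection{Adding poles}
Let $f=f_{\lambda_0,\ep_0}$ be given by Proposition~\ref{seed}, with fixed point $\beta_0$. Consider the disks
$$D_0=\ep_0+\ep_0\D,\qquad D_1=1+\D .$$
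They contain $\ep_0$ and $f(\ep_0)$, respectively, and are disjoint from $\Delta=\beta_0+\ep_0^2\D$.

\begin{proposition}\label{add}
Let each of $B_1,\dots,B_{d-2}$ be $D_0$ or $D_1$. There are points $h_j^0\in B_j$ such that
$$\prod_{j=1}^{d-2}(X-h_j^0Y)\cdot f\in\P^{2d+1}(\C_p)$$
is a limit of admissible Misiurewicz maps of degree $d$.
\end{proposition}

\begin{proof}
For $d=2$ there is nothing to prove, so assume $d\ge3$.

\emph{Step 1: the position of the poles.} The \emph{level} of an iterated preimage $z$ of $\beta_0$ is the least $\ell$ with $f^\ell(z)=\beta_0$. The points of level $\ell\ge1$ are the solutions of $f^{\ell-1}(z)=\beta_0^*$. Each has multiplicity at most $4$, because the critical points are not periodic. So their number tends to infinity with $\ell$.

We have $f(\D)=\P^1(\C_p)$, since the two preimages of a finite point have product $\ep_0^2$ and $f(0)=\infty$. Choose $\gamma_0\in\D$ with $f(\gamma_0)=\beta_0^*$. Every neighborhood of $\beta_0$ contains some $\theta^n(\D)$, and each $B_j$ contains a preimage of $\beta_0$. Hence some iterate of $f$ maps $B_j$ onto $\P^1(\C_p)$. For large $N$ we can therefore choose distinct points $h_j^0\in B_j$ of level exactly $N$, where $N$ exceeds the levels of $\pm\ep_0$ and $\gamma_0$. The points $h_j^0$ are not critical. The orbits of $\pm\ep_0$, $\gamma_0$ and $f(h_j^0)$ avoid $0$, $\infty$ and all the $h_i^0$.

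\emph{Step 2: the family.} Put
$$F(z)=f_{\lambda,\ep}(z)+\sum_{j=1}^{d-2}\frac{f_{\lambda,\ep}'(h_j)\,\ep_j^2}{z-h_j},$$
and let $s=(\lambda-\lambda_0,\ep-\ep_0,h_j-h_j^0,\ep_j,\gamma-\gamma_0)$. These are $2d-1$ variables, $\gamma$ being an auxiliary point. Lemma~\ref{inverse} provides the fixed point $\beta$ and the inverse branch $\theta$ of $F$. The critical points $\pm\ep_0$ have analytic continuations $c_\pm(s)$.

Substitute $z=h_j+\ep_ju$ in $F'(z)$. The result is analytic in $(s,u)$ near $(0,\pm1)$, and at $s=0$ it equals $f'(h_j^0)(1-u^{-2})$. So it has analytic zeros $u_j^\pm(s)$ with $u_j^\pm(0)=\pm1$. Making the same substitution in $F(z)$ gives analytic functions $v_j^\pm(s)$. If $\ep_j\neq0$, they are the values of $F$ at two distinct critical points near $h_j$. If $\ep_j=0$, then $v_j^+=v_j^-=F(h_j)$.

By Step 1, the following $2d-1$ equations are analytic near $s=0$ and hold at $s=0$:
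\begin{equation}\label{base}
F^N(c_\pm)=\beta,\qquad F^{N-1}(v_j^\pm)=\beta,\qquad F^2(\gamma)=\beta .
\end{equation}
This solution is isolated. Indeed, at a nearby solution, $F$ lies in $\cF_e$ with $e=2+\#\{j:\ep_j\ne0\}$, and $F^N$ sends its $2e-2$ critical points to $\beta$. By Lemma~\ref{finite}, there are finitely many such $F$. Each one determines $\lambda$, $\ep^2$, $\beta$, and the pairs $(h_j,\ep_j^2)$ with $\ep_j\ne0$. The remaining $h_j$ and the point $\gamma$ lie in the finite set $F^{-N}(\beta)$.

\emph{Step 3: opening the poles.} Put $s=\varpi^\alpha w$ with $\alpha$ large, so that in particular $\gamma\ne\beta$. In \eqref{base}, replace the equations for the $v_j^-$ by
$$F^{N-1}(v_j^-)=\theta^n(\gamma).$$
By Lemma~\ref{inverse}, this changes them by an element of $\kappa^n\cO[[w]]$. For large $n$, Lemma~\ref{persist} with $r=0$ gives a solution $w\in\D^{2d-1}$. Since $\theta^n(\gamma)\ne\beta$, we have $v_j^+\ne v_j^-$, and so $\ep_j\ne0$ for all $j$. Thus $F$ has degree $d$ and $2d-2$ distinct critical points, all of which land on $\beta$.

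As $\alpha\to\infty$, the map $F$ tends to the point in the statement. For large $\alpha$ the two have the same reduction, which satisfies (A1) by \eqref{red}. Condition (A2) holds by Lemma~\ref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in\cP$. By Propositions~\ref{seed} and~\ref{add}, there is an admissible Misiurewicz map of degree $d$ over $\C_p$. Apply Proposition~\ref{near} with $K=\Q$ to a neighborhood consisting of maps with a repelling fixed point. This proves the first assertion. For the second, take the union of the sets $Z$ attached to $n+1$ distinct primes of $\cP$.
\end{proof}

\subsection{Integral points}
Let $d_0=\lfloor d/2\rfloor$ and $d_1=d-1-d_0$. For $\lambda\in\Qb$, put
$$\Gamma_\lambda=X^{d_0}(X-Y)^{d_1}\,[\lambda X+Y:Y]\in\P^{2d+1}.$$
The induced map of $\Gamma_0$ is the constant $1$, and the depths of $\Gamma_0$ at $0,1,\infty$ are $d_0,d_1,1$. By Section~\ref{holes}, every $\Gamma_\lambda$ is semistable.

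\begin{lemma}\label{meets}
Under the hypothesis of Theorem~\ref{integral}, the support of $D$ contains a point $[\Gamma_\lambda]$, with $\lambda\neq0$ if $d=2$.
\end{lemma}

\begin{proof}
Let $d=2$ and $\lambda\ne0$. As $\ep\to0$, the map $f_{\lambda,\ep}$ tends to $\Gamma_\lambda$, and its multipliers tend to $1/\lambda$, $\lambda$ and $\infty$. So $[\Gamma_\lambda]=[0:1:\lambda+1/\lambda]$, which proves the lemma in this case.

Let $d\ge3$. We may assume that $D$ is irreducible over $\Qb$. The boundary $\Mb_d\setminus M_d$ is irreducible, being the image of the resultant hypersurface, and it contains every $[\Gamma_\lambda]$. So we may assume that $D$ meets $M_d$. Its preimage in $\Rat_d$ then contains an invariant hypersurface. This is defined by an irreducible $\mathrm{SL}_2$-invariant form $I$ of positive degree, whose semistable zeros map into $D$. We must show that the polynomial $I(\Gamma_\lambda)$ has a root.

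Suppose that $I(\Gamma_0)\ne0$. Conjugation by $\operatorname{diag}(\lambda^{-1/2},\lambda^{1/2})$ sends the pair of forms defining $\Gamma_\lambda$ to
$$\lambda^{1+(d_1-d_0)/2}\cdot X^{d_0}(X/\lambda-Y)^{d_1}\,(X+Y,\ Y/\lambda).$$
The exponent of $\lambda$ is $1$ or $1/2$. As $\lambda\to\infty$, the remaining factor tends to $\pm X^{d_0}Y^{d_1}(X+Y)\cdot(1,0)$. This limit is conjugate to $\Gamma_0$, so $I$ does not vanish on it. Hence $I(\Gamma_\lambda)\to\infty$, and the polynomial is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Let $\lambda$ be given by Lemma~\ref{meets}. Choose $p\in\cP$, not below a place of $S$, so large that $\lambda$ is zero or a $p$-adic unit and the reduction of $\Gamma_\lambda$ is semistable. We claim that there is an admissible Misiurewicz map $F$ which, in a suitable coordinate, has the same reduction as $\Gamma_\lambda$.

If $\lambda\ne0$, apply Proposition~\ref{seed} with $\zeta=\bar\lambda$. Then apply Proposition~\ref{add} with $d_0-1$ of the disks equal to $D_0$ and $d_1$ equal to $D_1$. The claim follows from \eqref{red}.

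If $\lambda=0$, then $d\ge3$ and $d_1\ge1$. Take any $\zeta$, with $d_0$ of the disks equal to $D_0$ and $d_1-1$ equal to $D_1$. In the coordinate $u=z/\ep_0$, the map $f$ reduces to $XY[1:0]$, and the disks $D_0$ and $D_1$ reduce to $1$ and $\infty$. So $F$ reduces to $X(X-Y)^{d_0}Y^{d_1}[1:0]$. A M\"obius map permuting $0,1,\infty$ conjugates this to $\Gamma_0$, which proves the claim.

All maps in a neighborhood $V$ of $F$ have this same reduction in the chosen coordinate. The quotient map from the semistable locus is defined over $\Z$. Hence their classes in $\Mb_d$ have the same reduction as the point $[\Gamma_\lambda]$ of $D$. By Proposition~\ref{near}, every PCF point outside a proper closed subset has a $\Gal(\Qb/K)$-conjugate represented in $V$. Such a point is not $S$-integral relative to $D$.
\end{proof}

\begin{remark}\label{exception}
Let $d=2$, and let $D$ be the closure of the line $\sigma_3=0$. It meets the line at infinity only at $[0:0:1]$. A point off $D$ which reduces into $D$ at a prime $p$ satisfies $0<|\sigma_3|<\max(1,|\sigma_1|,|\sigma_2|)$, so it has a multiplier with $0<|\mu|<1$. For odd $p$ it is not PCF, by Lemma~\ref{attract}. Thus all PCF points off $D$ are integral relative to $D$ away from $2$.
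\end{remark}

\section{Curves of quadratic maps}\label{curves}

\subsection{General strategy}
By Theorem~\ref{main}, to prove Theorem~\ref{quadratic} we need to study one irreducible curve $C\subset M_2$ over $\Qb$ at a time. Along a branch of $C$ at infinity, each of the three multipliers has a limit in $\P^1$. Since $\sigma_3=\sigma_1-2$, at least one limit is finite. We call the branch \emph{indifferent} if some limit is finite and nonzero, and \emph{attracting} otherwise. On an attracting branch some multiplier tends to $0$. We treat the two situations separately.

\begin{proposition}\label{indifferent}
If $C$ has an indifferent branch at infinity, then for every $n$ it contains only finitely many PCF points with at most $n$ bad primes.
\end{proposition}

\begin{proposition}\label{attracting}
If all branches of $C$ at infinity are attracting and $C$ contains infinitely many PCF points, then $\sigma_3$ is constant on $C$, equal to $0$, $-4$ or $-8$.
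\end{proposition}

\subsection{Indifferent branches}
\begin{proof}[Proof of Proposition~\ref{indifferent}]
After passing to a finite cover, write the branch in the form \eqref{normal} with $\mu$ tending to a finite nonzero limit. Then $A\to\infty$, since the branch leaves $M_2$. We thus obtain a smooth affine curve $\Lambda$ dominating $C$, a family $f_{\lambda,\ep}$ on $\Lambda$, and a point at infinity of $\Lambda$ where $\ep=0$ and $\lambda=\zeta\in\Qb^\times$. Let $t$ be a local parameter at that point, which we may take regular on $\Lambda$.

By Eisenstein's theorem \cite[\S11.4]{BG}, the Laurent expansions in $t$ of finitely many functions on $\Lambda$ have $p$-integral coefficients for all large $p$. For such $p$ and any embedding of $\Qb$ in $\C_p$, we therefore have $\lambda\in R^\times$ and $\ep\in t^{\ord\ep}R^\times$, where $R=\cO[[t]]$. Moreover, the expansions define a local analytic isomorphism $\D\setminus\{0\}\to\Lambda(\C_p)$.

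We claim that, for infinitely many $p$ and suitable embeddings, some iterate of a critical point has the form $\tau G_0$ with $\tau\mid\ep$, $G_0\in\fM$ and $G_0(0)\ne0$. There are three cases.

\emph{Case 1: $[j]$ does not vanish at $t=0$ for any $j\ge1$.} Let $p$ be any large prime, and let $q$ be the period modulo $p$, as in Lemma~\ref{return}. Take $\tau=1$ and $G_0=f^q(\ep)$. Then $G_0\equiv[q]$ modulo $\ep$, so $G_0\in\fM$ and $G_0(0)\neq0$.

In the remaining cases, let $q$ be the least index such that $[q]$ vanishes at $t=0$. Then $\zeta^q=1$, and $q$ is also the period modulo every large prime.

\emph{Case 2: $\ord[q]<\ord\ep$.} Put $\tau=[q]$. For large $p$ it is a power of $t$ times a unit, and $\ep\in t\tau R$. By Lemma~\ref{return},
$$\frac{f^q(\ep)}{\tau}\equiv1,\qquad\frac{f^q(\tau u)}{\tau}\equiv u+1\pmod{tR},\qquad u\in R^\times .$$
Since $1,\dots,p-1$ are units, $G_0=f^{qp}(\ep)/\tau$ lies in $R$ and has constant term $p$.

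\emph{Case 3: $\ord[q]\ge\ord\ep$.} Let $T\in\Qb$ be the value of $[q]/\ep$ at $t=0$. By Lemma~\ref{return},
$$\frac{f^q(\ep u)}{\ep}\equiv u+T+\frac1u\pmod{tR},\qquad u\in R^\times .$$
The map $u+T+1/u$ has a parabolic fixed point at $\infty$. By Fatou's theorem, one of its critical points $u_0=\pm1$ has an infinite orbit $(u_j)$, which necessarily avoids $0$ and $\infty$.

Let $b$ be a root of $u^2+Tu+1$. Suppose that all $u_j$ were $S$-units of $\Q(b)$ for some finite set $S$, which we enlarge so that $b$ is an $S$-unit. From $(u_j-b)(u_j-1/b)=u_ju_{j+1}$, all $u_j-b$ would be $S$-units too. This contradicts the finiteness of the set of solutions of the unit equation \cite[Chapter 5]{BG}.

So there are infinitely many primes at which $T$ is integral and some $u_k$ is not a unit. The first such $u_k$ is integral, hence lies in the maximal ideal. Take $\tau=\ep$ and $G_0=f^{qk}(\ep u_0)/\ep$, which has constant term $u_k\ne0$. This proves the claim.

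For each of these primes, Lemma~\ref{land} gives a point of $\Lambda(\C_p)$ at which a critical point lands on $\beta$, and this point is an isolated solution of the landing equation. Apply Proposition~\ref{criterion} with $m=1$, to a neighborhood in which $\beta$ remains repelling. It shows that $p$ is a bad prime for all but finitely many PCF points of $C$. Using $n+1$ such primes finishes the proof.
\end{proof}

\subsection{Attracting branches}
We first determine what an algebraic relation between the two critical orbits implies for a single complex map.

\begin{lemma}\label{koenigs}
Let $g$ be a complex quadratic map with an attracting fixed point of multiplier $\mu\ne0$, whose basin $\Omega$ contains both critical points $c_\pm$. Let $\phi:\Omega\to\C$ be the K\oe nigs function, so that $\phi\circ g=\mu\phi$. Suppose that the critical orbits are infinite and disjoint, and that the orbit of $(c_+,c_-)$ under $g\times g$ is not Zariski dense. Then $\phi(c_-)=-\phi(c_+)$.
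\end{lemma}

\begin{proof}
The numbers $\phi(c_\pm)$ are nonzero because the orbits are infinite. Put $\omega=\phi(c_-)/\phi(c_+)$. Since the orbits are disjoint and $\phi$ is injective near the fixed point, $\omega\notin\mu^\Z$.

The orbit of $(c_+,c_-)$ meets an irreducible curve which is periodic under $g\times g$. This curve is neither vertical nor horizontal. Let $W$ be its normalization, with projections $\pi_\pm$ of degrees $e_\pm$. For some $\ell$ there is $G:W\to W$ with $\pi_\pm\circ G=g^\ell\circ\pi_\pm$. Replacing $\ell$ by a multiple, we may assume that a lift of our orbit converges under $G$ to a fixed point $o$.

The functions $\phi_\pm=\phi\circ\pi_\pm$ satisfy $\phi_\pm\circ G=\mu^\ell\phi_\pm$. Hence $o$ is attracting with nonzero multiplier, and $\phi_+$ and $\phi_-$ vanish at $o$ to the same order. Their quotient is holomorphic at $o$ and $G$-invariant, so it is constant near $o$. Evaluating on the orbit gives $\phi_-=\omega\phi_+$ there.

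The complement of $\Omega$ is a Cantor set \cite[\S8]{Mi93}, so each $\pi_\pm^{-1}(\Omega)$ is connected. The basin of $o$ is open and closed in each of them, and thus equals both. Therefore $\phi_-=\omega\phi_+$ on this whole basin.

Let $n(w)$ be the number of critical points of $\phi$ over $w$. These critical points are the iterated preimages of $c_\pm$. Hence $n(\mu^{-j}\phi(c_\pm))=2^j$ for $j\ge0$, and $n(w)=0$ for all other $w$. Counting the critical points of $\phi_-=\omega\phi_+$ in two ways gives
$$e_+\,n(w)=e_-\,n(\omega w)$$
for all but finitely many $w$. Taking $w=\mu^{-j}\phi(c_+)$ with $j$ large shows that $e_+=e_-$. Taking $w=\mu^{-j}\phi(c_-)$ then gives $n(\omega w)=2^j$. As $\omega\ne1$, this forces $\omega w=\mu^{-j}\phi(c_+)$. So $\omega^2=1$ and $\omega=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{attracting}]
We show that $\sigma_3$ tends to $0$, $-4$ or $-8$ along every branch at infinity. It then has no poles on the projective model of $C$, and the proposition follows.

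Fix a branch and a multiplier $\mu$ tending to $0$. If $\mu$ vanishes identically, so does $\sigma_3$. Otherwise, pass to a finite cover and write $g=g_{\mu,A}$, with $\mu$ and $A$ meromorphic in a local parameter $t$. Replacing $A$ by $-A$ exchanges the roles of the critical points. If $v_+$ tends to $1$, $0$ or $-1$, we are done by \eqref{sigma}. It remains to exclude two cases:
\begin{itemize}
\item[(I)] both $v_+$ and $v_-$ tend to $\infty$;
\item[(II)] $v_+$ has a finite limit different from $0$ and $\pm1$.
\end{itemize}

Let $|\cdot|_t$ be the $t$-adic absolute value, and let $B=\{|z|_t>\max(1,|A|_t)\}$. On $B$, the map $g$ is injective and multiplies absolute values by $1/|\mu|_t$. Put $(x,y)=(v_+,v_-)$ in case (I) and $(x,y)=(g(v_+),v_-)$ in case (II). We check that
\begin{equation}\label{xy}
x,y\in B,\qquad x\ne y,\qquad |\mu|_t<|x/y|_t<1/|\mu|_t .
\end{equation}
In case (I), either $|A|_t>1$ and $|v_\pm|_t=|A/\mu|_t$, or $|A|_t\le1$ and $1<|v_\pm|_t\le1/|\mu|_t$. In case (II), we have $A=\mu v_+-2$ and
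$$g(v_+)=\frac{(v_+-1)^2}{\mu v_+}+v_+,$$
so $|x|_t=|y|_t=1/|\mu|_t$. Here $x\ne y$ because $v_+\neq-1$.

By \eqref{xy}, the critical orbits of the generic map are infinite and disjoint. By Theorem~\ref{dao}, the orbit of the pair of critical points is not Zariski dense. These properties persist for all but countably many small complex values of $t$.

From now on $|\cdot|$ is the complex absolute value and $t\to0$. For $z=x$ or $z=y$ we have $|z|/(1+|A|)\to\infty$. So, for small $t$, we have $|g^n(z)|\ge2^n|z|$, and both critical points are attracted to $\infty$. The function $u=\lim\mu^ng^n$ is the reciprocal of the K\oe nigs function, and
$$u(z)=z+\sum_{n\ge0}\mu^n\Bigl(A+\frac1{g^n(z)}\Bigr)=z\,(1+o(1)).$$
Lemma~\ref{koenigs} gives $u(v_+)+u(v_-)=0$ for all but countably many small $t$.

In case (II), $u(v_+)=\mu\,u(x)$ stays bounded while $u(v_-)\to\infty$, a contradiction.

In case (I), put $s_n=\mu^n(g^n(x)+g^n(y))$. Then $s_0=2A/\mu$ and
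$$s_{n+1}=s_n\Bigl(1+\frac{1}{g^n(x)g^n(y)}\Bigr)+2A\mu^n .$$
Since $\sum_n|g^n(x)g^n(y)|^{-1}=o(1)$, we get $u(v_+)+u(v_-)=(2A/\mu)(1+o(1))$. Hence $A$ vanishes identically, and $C$ is the curve of the maps $g_{\mu,0}$. The multipliers of $g_{\mu,0}$ are $\mu$, $2/\mu-1$ and $2/\mu-1$. So $\mu\to\infty$ is an indifferent branch of $C$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{quadratic}}
By Theorem~\ref{main}, the Zariski closure of the set of PCF points with at most $n$ bad primes is a finite union of points and irreducible curves. Each of the curves contains infinitely many points of this set. By Propositions~\ref{indifferent} and~\ref{attracting}, it is one of the lines $\sigma_3=0,-4,-8$, that is, $\sigma_1=2,-2,-6$.

On each of these lines, either one critical point is fixed or the two critical orbits merge. By Theorem~\ref{dao}, each line contains infinitely many PCF points.

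Finally, let $[f]$ be a PCF point on one of the lines, and fix an embedding $\Qb\subset\C_p$. If $\sigma_3=0$, then $f$ is conjugate to $z^2+c$ with $|c|\le1$, which has good reduction. Otherwise $0<|\sigma_3|\le|4|$ and $|\sigma_1|\le1$. If $|\sigma_2|>1$, the Newton polygon of the multiplier polynomial gives a multiplier with $|\mu|=|\sigma_3/\sigma_2|<|4|$. This contradicts Lemma~\ref{attract}. So $\sigma_2$ is integral, and $f$ has potential good reduction. \qed

\end{document}
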